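\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}{Assumption}
\renewcommand{\theAssumption}{\Alph{Assumption}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\nub}{\bar\nu}
\DeclareMathOperator{\Cov}{Cov}

\title{Sprinkling of translates and convergence to equilibrium of submodular growth models without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

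\begin{document}
\maketitle

\begin{abstract}
We give a criterion for a Markov process on $\Z^d$ with an absorbing empty state to converge to its upper invariant measure. It requires submodularity of the semigroup, but no dual process. We apply it to contact processes with arbitrary concave infection rates and to interacting Feller diffusions with a general concave drift. For both, throughout the supercritical phase, the upper invariant measure attracts every translation invariant law that does not charge the empty state. This extends, for all non-critical parameters, the convergence theorem of Harris (1976) beyond additive systems and that of Hutzenthaler and Wakolbinger (2007) beyond the logistic case.
\end{abstract}

\section{Introduction}

This article concerns spatial population models in which individuals compete but do not cooperate. Such a model has two distinguished equilibria: the empty state and the upper invariant measure. We ask whether there are other translation invariant equilibria besides their mixtures, and whether a sparse homogeneous population always approaches the upper invariant measure. We answer both questions for a large class of models, at every value of the infection parameter except the critical one.

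The basic example is the family of contact interactions of Harris \cite{H74}. An occupied site of $\Z^d$ becomes vacant at rate $1$, and a vacant site with $k$ occupied neighbors becomes occupied at rate $\lambda\beta(k)$, where $\beta(0)=0$. The choice $\beta(k)=k$ gives the usual contact process. Absence of cooperation means that $\beta$ is increasing and concave. Harris himself studied the subadditivity and submodularity properties of these processes. Yet for a rate as simple as $\beta(k)=\min(k,2)$ on $\Z^2$, the two questions above have, to our knowledge, remained open. Let us recall the available methods.

The first is duality. Harris \cite{H76} proved the convergence theorem for systems with a set-valued dual, in particular for additive ones; see also \cite[Section~III.5]{L85} and \cite[Section~6.6]{Sw}. The dual either dies or becomes large, and a large set meets any nontrivial homogeneous configuration. The same scheme works for branching--coalescing particles \cite{AS}, for the KPP equation with branching noise \cite{HT}, and for interacting Feller diffusions with logistic growth \cite{HW}. It rests on exact algebraic identities. For instance, \cite{HW} constructs the upper invariant measure for general concave drifts, but proves convergence to it only for quadratic ones, where the process is self-dual. The recent sharpness results of \cite{CS} also assume additivity.

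The second is comparison with oriented percolation \cite{BGrim}, which was extended to finite range attractive spin systems in \cite{BGray}. It shows that a population spreads. To identify the limit one must also show that two different populations eventually agree. Without duality this is usually done in a special range of parameters, as in \cite{BD}.

Finally, every monotone spin system has a dual whose states are collections of finite sets. Latz and Swart \cite{LS} proved a convergence theorem of Harris's type for this dual of a cooperative contact process. Their theorem concerns the dual rather than the process itself.

We use none of these tools. The comparison principle places every process below the maximal one, and our task is to reverse this order in the limit. We do so on submodular test functions. Increasing $\lambda$ slightly amounts to adding, at a small rate and at all times, the translate of the current population by one lattice step. By submodularity and translation invariance, adding $L$ consecutive translates gains at most $L$ times as much as adding one. At time $s$, a number of translates proportional to $s$ fills almost all of space. So a population that stayed away from the upper invariant measure would gain at least $c/s$ per unit time, and this is impossible because $\int^\infty ds/s=\infty$.

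This gives a general criterion, Theorem~\ref{T:main}. Theorem~\ref{T:spin} applies it to all irreducible finite range contact processes with submodular infection rates, with no symmetry assumption. It also shows that their upper invariant measure is continuous in $\lambda$ above the critical value, so there is no first order transition between two active phases. Theorem~\ref{T:diff} treats interacting Feller diffusions. The method needs room to decrease $\lambda$, and therefore it does \emph{not} cover the critical value; see Remark~\ref{R:crit}. We also do not consider finite initial populations.

Several ingredients are known. Preservation of submodularity by the dynamics goes back to \cite{H74}; see \cite{MR} for threshold models and \cite{CFG,HW} for related cones of functions for diffusions. Sprinkling comes from percolation theory \cite{ACCFR}, where it was used to prove uniqueness statements in \cite{HP}. The inequalities of Section~\ref{S:3} are versions of standard facts about submodular functions and entropy. The new step is to combine sprinkling with concavity in the number of translates.

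Section~\ref{S:2} contains the general criterion and Section~\ref{S:3} the inequalities behind it. The two applications are stated in Section~\ref{S:4}. The remaining proofs are collected in Section~\ref{S:5}.

\textbf{Conventions}. The letter $C$ stands for finite constants that need not be the same at each occurrence. We write $|x|$ for the maximum norm on $\Z^d$ and $\Lambda_r:=\{x\colon|x|\le r\}$. Convergence of measures means weak convergence of finite-dimensional marginals.

\section{A general framework for convergence of submodular Markov processes}\label{S:2}

We treat two state spaces at once. In the \emph{discrete case}, $E:=\{0,1\}^{\Z^d}$ and $\eta\oplus\zeta:=\max(\eta,\zeta)$. In the \emph{continuous case},
$$
E:=\Bigl\{\eta\in[0,\infty)^{\Z^d}\colon\sum_x e^{-|x|}\eta(x)<\infty\Bigr\},\qquad\eta\oplus\zeta:=\eta+\zeta.
$$
The order on $E$ is coordinatewise. We denote by $\ul c$ the configuration identically equal to $c$, by $\I_S$ the indicator of $S\subset\Z^d$, and we put $\I_x:=\I_{\{x\}}$. A translation invariant measure $\nu$ has \emph{finite mean} if $\int\eta(0)\,\nu(d\eta)<\infty$.

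\begin{Definition}
Let $\cS$ be the class of increasing Borel functions $F\colon E\to[0,1]$ such that $F(\ul0)=0$, $F(\eta_n)\uparrow F(\eta)$ whenever $\eta_n\uparrow\eta$, and
\begin{equation}\label{DR}
F(\eta\oplus\zeta\oplus\xi)-F(\eta\oplus\zeta)\le F(\eta\oplus\xi)-F(\eta),\qquad\eta,\zeta,\xi\in E.
\end{equation}
\end{Definition}

In the discrete case \eqref{DR} is ordinary submodularity of an increasing set function. The class $\cS$ is closed under convex combinations and increasing limits. It contains $g(\eta):=\eta(0)\wedge1$ and the functions
\begin{equation}\label{laplace}
f(\eta)=1-\exp\Bigl(-\sum_xc(x)\eta(x)\Bigr),\qquad c\ge0\text{ finitely supported}.
\end{equation}

Given $e\in\Z^d\setminus\{0\}$, define
$$
(\tau\eta)(x):=\eta(x-e),\qquad DF(\eta):=F(\eta\oplus\tau\eta)-F(\eta).
$$
Thus $DF\ge0$ is the gain from adding one translate. Let $(P_t)$ and $(Q_t)$ be Markov semigroups on $E$ that commute with translations. We are interested in $P$, and we think of $Q$ as the same model with a slightly smaller parameter.

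\begin{Definition}\label{D:spread}
\begin{enumerate}[(i)]
\item A \emph{seed field} is a translation invariant random configuration $B\le\ul1$ with $\E B(0)>0$ that is finitely dependent: for some $r_0$, its restrictions to any two sets at distance more than $r_0$ are independent.
\item A probability measure $\mu$ on $E$ is \emph{spreading} if for each $\gamma>0$ there are $t\ge0$, a seed field $B$, and a random set $S$ independent of $B$, such that $\inf_x\P(x\in S)\ge1-\gamma$ and $\mu P_t$ stochastically dominates the law of $B\I_S$.
\end{enumerate}
\end{Definition}

\begin{Theorem}\label{T:main}
Assume the following.
\begin{enumerate}[label={\rm(\arabic*)}]
\item\label{C1} $P_t\cS\subset\cS$ and $Q_t\cS\subset\cS$ for all $t\ge0$.
\item\label{C2} There are $\eps>0$ and $e\in\Z^d\setminus\{0\}$ such that for all $F\in\cS$ and $T\ge0$
\begin{equation}\label{sprinkle}
P_TF\ge Q_TF+\eps\int_0^TQ_s\bigl(DP_{T-s}F\bigr)\,ds.
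\end{equation}
\item\label{C3} $Q$ has an invariant measure $\nu'\ne\delta_{\ul0}$ that is translation invariant and has finite mean.
\item\label{C4} If $(\xi_t)$ is a $Q$-process started from a seed field, then for some $v>0$
$$
\lim_{t\to\infty}\ \sup_{|x|\ge vt}\bigl|\Cov\bigl(\xi_t(0)\wedge1,\xi_t(x)\wedge1\bigr)\bigr|=0.
$$
\item\label{C5} $P$ has an invariant measure $\nub$ that is translation invariant, has finite mean, and satisfies $\limsup_{t\to\infty}\mu P_tf\le\nub(f)$ for all initial laws $\mu$ and all $f$ of the form \eqref{laplace}.
\end{enumerate}
Then $\mu P_t\to\nub$ as $t\to\infty$ for every spreading $\mu$.
\end{Theorem}

\begin{proof}[Sketch of the proof]
The details are in Section~\ref{S:51}. Run the $Q$-process $\xi$ from a seed field $B$. By \ref{C3} its density stays bounded away from zero. By \ref{C4}, the sum of about $Ks$ consecutive translates of $\xi_s$ is then large at most sites, where $K$ does not depend on $s$. The results of Section~\ref{S:3} turn this into
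$$
\E DP_{T-s}f(\xi_s)\ge\frac{\nub(f)-\E P_Tf(B)-\text{small error}}{Ks}.
$$
By \ref{C2}, the integral of the left-hand side over $s\le T$ is at most $1/\eps$. Hence the numerator is at most of order $1/\log T$.
\end{proof}

Condition \ref{C2} says that $P$ is strictly stronger than $Q$, and \ref{C3} says that $Q$ still survives. Together they express supercriticality. Conditions \ref{C4} and \ref{C5} are routine for monotone finite range models. The structural assumption is \ref{C1}. A well-known model shows that monotonicity and supercriticality alone do not give convergence.

\begin{Example}
On $\Z^2$, let particles die at rate $1$, and let a vacant site become occupied at rate $\lambda$ if its northern and eastern neighbors are both occupied. This system is attractive, and its upper invariant measure is nontrivial for all large $\lambda$; see \cite{BrG}. Start it from a product measure of density $p$. The sites of an infinite, initially vacant north-east path stay vacant forever, and the density of such sites tends to $1$ as $p\to0$. So for small $p>0$ the process does not converge to the upper invariant measure.
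\end{Example}

\section{Submodular functions and translates of random configurations}\label{S:3}

Fix an enumeration $x_1,x_2,\dots$ of $\Z^d$ and write $\xi^k:=\xi\I_{\{x_1,\dots,x_k\}}$. In the continuous case, for $F\in\cS$ the function $y\mapsto F(\eta+y\I_x)$ is increasing and, by \eqref{DR}, midpoint concave. It is therefore concave.

The first lemma says that a fraction of a population yields at least the same fraction of the gain. It is a form of the usual sampling bound for submodular functions; compare \cite{FMV}.

\begin{Lemma}\label{L:frac}
Let $F\in\cS$ and $\eta,\xi,\zeta\in E$ with $\zeta\le\xi$. Put $\Delta_k:=F(\eta\oplus\xi^k)-F(\eta\oplus\xi^{k-1})\ge0$, so that $\sum_k\Delta_k=F(\eta\oplus\xi)-F(\eta)$. Then, with $0/0:=0$,
\begin{equation}\label{frac}
F(\eta\oplus\zeta)-F(\eta)\ge\sum_k\frac{\zeta(x_k)}{\xi(x_k)}\Delta_k.
\end{equation}
In particular, if $\zeta\le\xi$ is random and $\E\zeta(x)\ge\theta\xi(x)$ for all $x$, then
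\begin{equation}\label{thin}
\E F(\zeta)\ge\theta F(\xi).
\end{equation}
\end{Lemma}

\begin{proof}
Since $\zeta^{k-1}\le\xi^{k-1}$, inequality \eqref{DR} gives
$$
F(\eta\oplus\zeta^k)-F(\eta\oplus\zeta^{k-1})\ge F\bigl(\eta\oplus\xi^{k-1}\oplus\zeta(x_k)\I_{x_k}\bigr)-F(\eta\oplus\xi^{k-1})\ge\frac{\zeta(x_k)}{\xi(x_k)}\Delta_k.
$$
The last step is trivial in the discrete case and follows from concavity in the continuous case. Summing over $k$ gives \eqref{frac}. For \eqref{thin}, take $\eta=\ul0$ and pass to expectations.
\end{proof}

No independence between the coordinates of $\zeta$ is needed in \eqref{thin}. The next lemma is a bound in the opposite direction. Here and below, a \emph{level} is any $M>0$ in the continuous case and $M=1$ in the discrete case.

\begin{Lemma}\label{L:upper}
Let $F\in\cS$, and let $\nu$ be translation invariant with finite mean $m$. In the discrete case $\nu(F)\le F(\ul1)$. In the continuous case $\nu(F)\le(1+m/M)F(\ul M)$ for every $M>0$.
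\end{Lemma}

\begin{proof}
Only the continuous case needs proof. We use \eqref{DR}, then concavity in one coordinate, and then \eqref{DR} again:
\begin{align*}
F(\xi)-F(\ul M)&\le F(\ul M+\xi)-F(\ul M)\le\sum_k\bigl[F(\ul M+\xi(x_k)\I_{x_k})-F(\ul M)\bigr]\\
&\le\sum_k\frac{\xi(x_k)}M\bigl[F(\ul M)-F(\ul M-M\I_{x_k})\bigr]\le\sum_k\frac{\xi(x_k)}M\bigl[F(\ul M^k)-F(\ul M^{k-1})\bigr].
\end{align*}
Integrate with respect to $\nu(d\xi)$. The last sum telescopes to $(m/M)F(\ul M)$.
\end{proof}

Now put $\xi^{[L]}:=\xi\oplus\tau\xi\oplus\dots\oplus\tau^L\xi$. The following estimate is the heart of the method. Its proof is the argument that makes the block entropy of a stationary sequence concave in the block length.

\begin{Lemma}\label{L:line}
Let $F\in\cS$ and let $\xi$ be a translation invariant random configuration. For every level $M$ and every integer $L\ge0$,
\begin{equation}\label{line}
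\P\bigl(\xi^{[L]}(0)\ge M\bigr)\,F(\ul M)\le\E F(\xi)+L\,\E DF(\xi).
\end{equation}
\end{Lemma}

\begin{proof}
For $j\ge1$, the configuration $\xi^{[j-1]}$ has $\tau^{j-1}\xi$ as a summand. So \eqref{DR} gives
$$
F(\xi^{[j]})-F(\xi^{[j-1]})\le F(\tau^{j-1}\xi\oplus\tau^j\xi)-F(\tau^{j-1}\xi)=DF(\tau^{j-1}\xi).
$$
Since $\tau^{j-1}\xi$ has the law of $\xi$, we obtain $\E F(\xi^{[L]})\le\E F(\xi)+L\,\E DF(\xi)$. On the other hand $\xi^{[L]}\ge M\I_S$, where $S:=\{x\colon\xi^{[L]}(x)\ge M\}$. The probability $\P(x\in S)$ does not depend on $x$, so \eqref{thin} yields $\E F(\xi^{[L]})\ge\P(0\in S)F(\ul M)$.
\end{proof}

It is essential that the error in \eqref{line} is linear in $L$. Translating over a whole box would cost a factor $L^d$, and for $d\ge2$ the resulting integral over time would converge.

\section{Convergence to equilibrium for concave contact processes and regulated branching diffusions}\label{S:4}

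We begin with spin systems. Let $N\subset\Z^d\setminus\{0\}$ be finite and let $b$ be a nonnegative function on the subsets of $N$. For $\lambda>0$ consider the process on $\{0,1\}^{\Z^d}$ whose flip rates at $x$ are
\begin{equation}\label{spin}
1\to0\ \text{ at rate }1,\qquad0\to1\ \text{ at rate }\lambda b_x(\eta):=\lambda b\bigl(\{z\in N\colon\eta(x-z)=1\}\bigr).
\end{equation}

\begin{Assumption}\label{A}
The function $b$ is increasing, $b(\varnothing)=0$, and
$$
b(A\cup A')+b(A\cap A')\le b(A)+b(A'),\qquad A,A'\subset N.
$$
The set $N_1:=\{z\in N\colon b(\{z\})>0\}$ generates the group $\Z^d$.
\end{Assumption}

We use the usual graphical construction. Each site carries death marks at rate $1$, and birth marks at rate $\lambda b(N)$ with independent labels uniform on $[0,1]$. A birth mark at $x$ makes $x$ occupied if its label is less than $b_x(\eta)/b(N)$. This construction preserves order. The process started from $\ul1$ decreases in law to the upper invariant measure $\nub_\lambda$, which is translation invariant and stochastically increasing in $\lambda$ \cite[Section~III.2]{L85}. Put
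\begin{equation}\label{crit}
\lambda_c:=\inf\{\lambda\colon\nub_\lambda\ne\delta_{\ul0}\}.
\end{equation}
Comparison with the one-sided contact process on a line shows that $\lambda_c<\infty$.

\begin{Theorem}\label{T:spin}
Let Assumption~\ref{A} hold and let $\lambda>\lambda_c$.
\begin{enumerate}[label={\rm(\roman*)}]
\item We have $\mu P_t\to\nub_\lambda$ for every initial law $\mu$ such that
\begin{equation}\label{noholes}
\lim_{r\to\infty}\sup_x\mu(\eta\text{ vanishes on }x+\Lambda_r)=0.
\end{equation}
In particular, this holds if $\mu$ is translation invariant and $\mu(\{\ul0\})=0$.
\item Two processes started from such laws and driven by the same marks agree at any fixed site with probability tending to $1$.
\item Every invariant measure that is translation invariant is a mixture of $\delta_{\ul0}$ and $\nub_\lambda$.
\item The map $\lambda\mapsto\nub_\lambda$ is continuous on $(\lambda_c,\infty)$.
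\end{enumerate}
\end{Theorem}

\begin{Remark}
Assumption~\ref{A} holds for $b(A)=\beta(|A|)$ whenever $N$ generates $\Z^d$ and $\beta$ is increasing and concave with $\beta(0)=0<\beta(1)$. The system \eqref{spin} is additive only if $b(A)=\sum_Ur_U\I\{A\cap U\ne\varnothing\}$ with $r_U\ge0$. For $|N|\ge3$, inclusion--exclusion then forces $3\beta(1)-3\beta(2)+\beta(3)\ge0$. For $\beta(k)=\min(k,2)$ this expression equals $-1$.
\end{Remark}

Our second model is the system
\begin{equation}\label{diff}
dX_t(x)=\Bigl[\lambda\sum_za(z)X_t(x-z)+h(X_t(x))\Bigr]dt+\sigma\sqrt{X_t(x)}\,dW_t(x),\qquad x\in\Z^d,
\end{equation}
where $\sigma>0$ and the $W(x)$ are independent Brownian motions. The loss due to emigration is included in $h$.

\begin{Assumption}\label{B}
The kernel $a\ge0$ has finite support, $a(0)=0$, and the support generates $\Z^d$ as a semigroup. The function $h$ is concave and locally Lipschitz on $[0,\infty)$, $h(0)=0$, and for some $y_0$ it is negative on $[y_0,\infty)$ with $\int_{y_0}^\infty dy/|h(y)|<\infty$.
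\end{Assumption}

This is equation (2) of \cite{HW} with migration rate $\alpha=\lambda\sum_za(z)$ and local drift $h(y)+\alpha y$. We take the following facts from that paper.
\begin{itemize}
\item Equation \eqref{diff} has a unique strong solution in $E$. It is the increasing limit of the solutions in finite sets with zero boundary condition (Proposition~2.1 and its proof).
\item Solutions are increasing in the initial state and continuous along monotone sequences of initial states (Lemmas~3.3 and~3.4).
\item There is a maximal process which stochastically dominates every solution at positive times. Its law decreases to an invariant measure $\nub_\lambda$ that is translation invariant and has finite mean (Theorem~2).
\end{itemize}
Define $\lambda_c$ by \eqref{crit} again.

\begin{Theorem}\label{T:diff}
Let Assumption~\ref{B} hold and let $\lambda>\lambda_c$. Then $\mu P_t\to\nub_\lambda$ for every translation invariant probability measure $\mu$ on $E$ with $\mu(\{\ul0\})=0$. Every invariant measure that is translation invariant is a mixture of $\delta_{\ul0}$ and $\nub_\lambda$.
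\end{Theorem}

\begin{Remark}
Let $h(y)=ry-\kappa y^p$ with $p>1$ and $\kappa>0$, and fix $\lambda,a,\sigma$. The case $p=2$ is \cite[Theorem~5]{HW}. Theorem~\ref{T:diff} covers every $p>1$ and every $(r,\kappa)$ in the interior of the set where $\nub_\lambda\ne\delta_{\ul0}$. Indeed, for such a point the system with coefficients $(r/c,\kappa/c^p)$ has a nontrivial upper invariant measure for some $c<1$. If $X$ solves that system, then $X_{ct}/c$ solves \eqref{diff} with drift $h$ and parameter $c\lambda$. Hence $\lambda>\lambda_c$.
\end{Remark}

\begin{Remark}\label{R:crit}
For $\lambda<\lambda_c$ every initial law converges to $\nub_\lambda=\delta_{\ul0}$, by monotonicity. The same is true at $\lambda_c$ if $\nub_{\lambda_c}=\delta_{\ul0}$. We expect this equality to hold, but we do not prove it. The theorem of \cite{BGray} that critical systems die out concerns finite initial populations, and without duality it does not directly determine $\nub_{\lambda_c}$.
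\end{Remark}

\begin{proof}[Proof of Theorems~\ref{T:spin} and~\ref{T:diff}]
Choose $\lambda'<\lambda$ with $\nub_{\lambda'}\ne\delta_{\ul0}$, and let $P$ and $Q$ be the semigroups with parameters $\lambda$ and $\lambda'$. Conditions \ref{C3} and \ref{C5} of Theorem~\ref{T:main} hold with $\nu'=\nub_{\lambda'}$ and $\nub=\nub_\lambda$. Conditions \ref{C1} and \ref{C2} are verified in Lemma~\ref{L:inf}, and \ref{C4} in Lemma~\ref{L:speed}. By Lemma~\ref{L:spread} the initial laws in question are spreading. This proves both convergence statements.

Let $\nu$ be invariant and translation invariant, $\nu\ne\delta_{\ul0}$. Write $\nu=q\delta_{\ul0}+(1-q)\wt\nu$ with $\wt\nu(\{\ul0\})=0$. Since $\delta_{\ul0}$ is invariant, so is $\wt\nu$, and the convergence statement gives $\wt\nu=\nub_\lambda$. This proves the classification. Taking $\nu=\nub_\lambda$, we also see that $\nub_\lambda(\{\ul0\})=0$ for all $\lambda>\lambda_c$.

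For Theorem~\ref{T:spin}(ii), let $\bar X$ be the process started from $\ul1$ with the same marks. Then $X_t\le\bar X_t$, so $\P(X_t(x)\ne\bar X_t(x))=\E\bar X_t(x)-\E X_t(x)\to0$ by (i).

For Theorem~\ref{T:spin}(iv), let $\lambda_n\to\lambda$ and fix $\lambda''\in(\lambda_c,\lambda)$. Any limit point $\nu$ of $(\nub_{\lambda_n})$ is translation invariant. It is invariant for $P$, because the generators converge uniformly on local functions, which form a core. It dominates $\nub_{\lambda''}$, so $\nu(\{\ul0\})=0$. By (iii), $\nu=\nub_\lambda$.
\end{proof}

\section{Proofs}\label{S:5}

\subsection{Proofs of the results of Section~\ref{S:2}}\label{S:51}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Fix $f$ of the form \eqref{laplace} and put $F_t:=P_tf\in\cS$. Fix $\gamma\in(0,1)$. Since $\nub(F_t)=\nub(f)$, Lemma~\ref{L:upper} provides a level $M$ such that
\begin{equation}\label{level}
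F_t(\ul M)\ge(1-\gamma)\nub(f)\qquad\text{for all }t\ge0.
\end{equation}
Let $B$ be any seed field and let $(\xi_s)$ be the $Q$-process with $\xi_0=B$. Each $\xi_s$ is translation invariant.

\textbf{Step 1.} We show that there are $K<\infty$ and $s_0\ge1$ such that for each $s\ge s_0$ some integer $L\le Ks$ satisfies
\begin{equation}\label{cover}
\P\bigl(\xi_s^{[L]}(0)\ge M\bigr)\ge1-\gamma.
\end{equation}
Recall that $g(\eta)=\eta(0)\wedge1$, and let $m'$ be the mean of $\nu'$. By \ref{C1} we have $Q_sg\in\cS$. So \eqref{thin} and Lemma~\ref{L:upper} give
$$
\E g(\xi_s)=\E Q_sg(B)\ge\E B(0)\cdot Q_sg(\ul1)\ge\E B(0)\,\frac{\nu'(g)}{1+m'}=:p.
$$
By \ref{C3}, $p>0$. Take $v$ from \ref{C4}, denote the supremum there by $c(s)$, and put
$$
\ell:=\lceil vs\rceil,\qquad\Sigma:=\sum_{j=0}^{n-1}\bigl(\xi_s(-j\ell e)\wedge1\bigr).
$$
Then $\E\Sigma\ge np$, and the variance of $\Sigma$ is at most $n+n^2c(s)$. If $np\ge2M$, Chebyshev's inequality yields
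$$
\P(\Sigma<M)\le\frac4{p^2}\Bigl(\frac1n+c(s)\Bigr).
$$
Choose $n$ and $s_0$ so that this is at most $\gamma$ for all $s\ge s_0$. In both the discrete and the continuous case, $\Sigma\ge M$ implies $\xi_s^{[L]}(0)\ge M$ for $L=(n-1)\ell$. Thus \eqref{cover} holds with $K=n(v+1)$.

\textbf{Step 2.} Let $T>s_0$ and put
$$
\kappa_T:=(1-\gamma)^2\nub(f)-\E F_T(B).
$$
By \eqref{sprinkle}, $Q_sF\le P_sF$ for all $F\in\cS$. Hence
$$
\E F_{T-s}(\xi_s)=\E Q_sF_{T-s}(B)\le\E F_T(B),\qquad0\le s\le T.
$$
For $s\in[s_0,T]$, apply Lemma~\ref{L:line} to $F_{T-s}$ and $\xi_s$. Together with \eqref{level} and \eqref{cover}, it gives
$$
(1-\gamma)^2\nub(f)\le\E F_T(B)+Ks\,\E DF_{T-s}(\xi_s).
$$
That is, $\E DF_{T-s}(\xi_s)\ge\kappa_T/(Ks)$. Now evaluate \eqref{sprinkle} with $F=f$ at $B$ and take expectations. Since $0\le f\le1$ and $DF_{T-s}\ge0$,
$$
1\ge\eps\int_{s_0}^T\E DF_{T-s}(\xi_s)\,ds\ge\frac{\eps\kappa_T}K\log\frac T{s_0}.
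$$
Therefore $\limsup_{T\to\infty}\kappa_T\le0$. As $\gamma$ was arbitrary, every seed field satisfies
\begin{equation}\label{seed}
\liminf_{T\to\infty}\E F_T(B)\ge\nub(f).
\end{equation}

\textbf{Step 3.} Let $\mu$ be spreading. Given $\gamma$, take $t$, $B$ and $S$ as in Definition~\ref{D:spread}. The function $F_T$ is increasing and $S$ is independent of $B$. Applying \eqref{thin} conditionally on $B$, we get
$$
\mu P_{t+T}f\ge\E F_T(B\I_S)\ge(1-\gamma)\E F_T(B).
$$
By \eqref{seed} and the arbitrariness of $\gamma$, we have $\liminf_{T\to\infty}\mu P_Tf\ge\nub(f)$. The reverse inequality is \ref{C5}. So the Laplace transforms of all finite-dimensional marginals of $\mu P_T$ converge to those of $\nub$.
\end{proof}

\subsection{Proofs of the results of Section~\ref{S:4}}\label{S:52}

Fix $0<\lambda'<\lambda$. For the spin system choose $e\in N_1$ and put $\eps:=(\lambda-\lambda')b(\{e\})$. For the diffusion choose $e$ with $a(e)>0$ and put $\eps:=(\lambda-\lambda')a(e)$.

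For finite $\Lambda\subset\Z^d$, let $X^\Lambda$ be the process started from $\eta\I_\Lambda$ in which the sites outside $\Lambda$ are held at $0$. It is built from the same noise as $X$, and $X_t^\Lambda\uparrow X_t$ as $\Lambda\uparrow\Z^d$. Denote the corresponding operators for the parameters $\lambda$ and $\lambda'$ by $P_t^\Lambda$ and $Q_t^\Lambda$. Thus $P^\Lambda_tF(\eta)=\E F(X_t^\Lambda)$ depends only on $\eta\I_\Lambda$. We first verify \ref{C1} and \ref{C2} in finite volume.

\begin{Lemma}\label{L:finspin}
Under Assumption~\ref{A}, the operators $P^\Lambda_t$ and $Q^\Lambda_t$ satisfy \ref{C1} and \ref{C2}.
\end{Lemma}

\begin{proof}
We work with configurations supported in $\Lambda$. Put $R:=1+\lambda b(N)$. Let $p(\eta):=\lambda b_x(\eta)/R$ if $\eta(x)=0$, and $p(\eta):=1-1/R$ if $\eta(x)=1$. This function is increasing and submodular. Indeed, $b$ has both properties, $\lambda b_x/R\le1-1/R$, and $p$ is constant on $\{\eta(x)=1\}$.

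For $F\in\cS$ let $F_i(\eta)$ be the value of $F$ after the spin at $x$ is set to $i$, and define
$$
U_xF:=(1-p)F_0+pF_1.
$$
The generator of $P^\Lambda$ is $R\sum_{x\in\Lambda}(U_x-\mathrm{Id})$. Hence $P_t^\Lambda$ is a mixture of products of the operators $U_x$, and for \ref{C1} it suffices to show that $U_x$ preserves $\cS$. Clearly $U_xF(\ul0)=0$. For $\eta(y)=0$ write $\partial_yF(\eta):=F(\eta\oplus\I_y)-F(\eta)$. Then
$$
\partial_yU_xF(\eta)=\bigl[(1-p)\,\partial_yF_0+p\,\partial_yF_1\bigr](\eta)+\partial_yp(\eta)\,(F_1-F_0)(\eta\oplus\I_y).
$$
The functions $\partial_yF_0\ge\partial_yF_1\ge0$ are decreasing in $\eta$, and the weight $p$ of the smaller one is increasing. So the bracket is nonnegative and decreasing. The last term is a product of two nonnegative decreasing functions. Thus $U_xF$ is increasing and submodular. The same proof applies to $Q^\Lambda$.

Let $\mathcal L$ and $\mathcal L'$ be the generators of $P^\Lambda$ and $Q^\Lambda$. Duhamel's formula for finite Markov chains reads
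$$
P^\Lambda_TF-Q^\Lambda_TF=\int_0^TQ^\Lambda_s(\mathcal L-\mathcal L')P^\Lambda_{T-s}F\,ds.
$$
Put $G:=P^\Lambda_{T-s}F\in\cS$. Using $b_x(\eta)\ge b(\{e\})\eta(x-e)$ and then \eqref{DR}, we obtain
\begin{align*}
(\mathcal L-\mathcal L')G(\eta)&=(\lambda-\lambda')\sum_{x\in\Lambda}b_x(\eta)\bigl[G(\eta\oplus\I_x)-G(\eta)\bigr]\\
&\ge\eps\sum_{x\in\Lambda}\eta(x-e)\bigl[G(\eta\oplus\I_x)-G(\eta)\bigr]\ge\eps DG(\eta).
\end{align*}
This is \ref{C2}.
\end{proof}

For diffusions we drive the difference of two solutions by an independent noise. This use of the branching property is known from the logistic case; see \cite{LPW}.

\begin{Lemma}\label{L:findiff}
Under Assumption~\ref{B}, the operators $P^\Lambda_t$ and $Q^\Lambda_t$ satisfy \ref{C1} and \ref{C2}.
\end{Lemma}

\begin{proof}
All processes in this proof vanish outside $\Lambda$. Let $Z$ solve \eqref{diff} in $\Lambda$ with a parameter $\lambda_0\le\lambda$. Let $W'$ be a family of Brownian motions independent of $Z$, and let $Y\ge0$ solve
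\begin{equation}\label{incr}
\begin{aligned}
dY_t(x)={}&\Bigl[\sum_za(z)\bigl(\lambda Y_t(x-z)+(\lambda-\lambda_0)Z_t(x-z)\bigr)\\
&\quad+h\bigl(Z_t(x)+Y_t(x)\bigr)-h\bigl(Z_t(x)\bigr)\Bigr]dt+\sigma\sqrt{Y_t(x)}\,dW'_t(x),\qquad x\in\Lambda.
\end{aligned}
\end{equation}
Given $Z$, this is a finite system with deterministic coefficients. Its drift is locally Lipschitz, is increasing in the other coordinates, and is bounded above by an affine function, because $h(u+y)-h(u)\le h'(0)y$. So it has a unique strong solution, and solutions are ordered whenever the drifts and initial states are. This is the usual Yamada--Watanabe argument, as in \cite[Lemma~3.3]{HW}. The sum $Z+Y$ has the drift and the covariations of \eqref{diff}. By uniqueness in law, it is a $P^\Lambda$-process.

\textbf{Step 1.} We prove \ref{C1} for $P^\Lambda$; the proof for $Q^\Lambda$ is identical. Only \eqref{DR} needs attention. Take $\lambda_0=\lambda$, and let $Z\le\wt Z$ be the solutions started from $\eta$ and $\eta+\zeta$ with the same noise. Let $Y$ and $\wt Y$ be the corresponding solutions of \eqref{incr}, both started from $\xi$ and driven by the same $W'$. By concavity, $h(u+y)-h(u)$ is decreasing in $u$. Hence $\wt Y\le Y$, and for $F\in\cS$
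$$
F(\wt Z_t+\wt Y_t)-F(\wt Z_t)\le F(Z_t+\wt Y_t)-F(Z_t)\le F(Z_t+Y_t)-F(Z_t).
$$
Taking expectations gives \eqref{DR} for $P_t^\Lambda F$.

\textbf{Step 2.} We prove \ref{C2}. Let $Z$ be the $Q^\Lambda$-process started from $\eta$, so that $\lambda_0=\lambda'$. Put
$$
G_t:=P_t^\Lambda F,\qquad\psi(s):=\E G_{T-s}(Z_s).
$$
Then $\psi(0)=P^\Lambda_TF(\eta)$ and $\psi(T)=Q^\Lambda_TF(\eta)$. For $0<\delta\le s\le T$, let $Y^\delta$ solve \eqref{incr} on $[s-\delta,s]$ with $Y^\delta_{s-\delta}=\ul0$. By the Markov property,
$$
\psi(s-\delta)-\psi(s)=\E\bigl[G_{T-s}(Z_s+Y^\delta_s)-G_{T-s}(Z_s)\bigr]\ge0.
$$
Thus $\psi$ is decreasing, and $\psi(0)-\psi(T)\ge-\int_0^T\psi'(s)\,ds$. It therefore suffices to show that for every $s\in(0,T]$
\begin{equation}\label{dini}
\liminf_{\delta\downarrow0}\delta^{-1}\bigl(\psi(s-\delta)-\psi(s)\bigr)\ge\eps\,\E DG_{T-s}(Z_s).
\end{equation}

Apply \eqref{frac} to the function $G_{T-s}$, with $Z_s$, $\tau Z_s$ and $Y_s^\delta\wedge\tau Z_s$ in the roles of $\eta$, $\xi$ and $\zeta$. Writing $y_x:=Z_s(x-e)$, we get
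\begin{equation}\label{dini2}
\psi(s-\delta)-\psi(s)\ge\E\sum_{x\in\Lambda\colon y_x>0}\Delta(x)\,\E\Bigl[\frac{Y_s^\delta(x)}{y_x}\wedge1\Bigm|Z\Bigr].
\end{equation}
Here the numbers $\Delta(x)\ge0$ depend only on $Z_s$, and their sum is $DG_{T-s}(Z_s)$.

Fix the continuous path $Z$ and a site $x$ with $y:=y_x>0$. In the rest of the proof, $C$ may depend on this path and on $y$, but not on $\delta$. Take an increasing $\varphi\in C^2([0,\infty))$ with $\varphi(0)=0$, $\varphi'(0)=1$ and $\varphi(u)\le u\wedge1$, which is constant on $[1,\infty)$. On the event $\{Y_r^\delta(x)\le y\}$, the drift in \eqref{incr} is at least $\eps Z_r(x-e)-CY_r^\delta(x)$. Also $\varphi'(u)\ge1-Cu$ for all $u\ge0$. It\^o's formula gives
$$
\E\bigl[\varphi(Y_s^\delta(x)/y)\bigm|Z\bigr]\ge\int_{s-\delta}^s\Bigl(\frac{\eps Z_r(x-e)}y-C\,\E[Y_r^\delta(x)\mid Z]\Bigr)dr.
$$
By Gronwall's inequality, $\E[Y_r^\delta(x)\mid Z]\le C\delta$ on $[s-\delta,s]$. Since $Z_r(x-e)\to y$ as $r\to s$, the right-hand side equals $\eps\delta+o(\delta)$. Now \eqref{dini} follows from \eqref{dini2} and Fatou's lemma.
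\end{proof}

\begin{Lemma}\label{L:inf}
In both models, $P$ and $Q$ satisfy \ref{C1} and \ref{C2}.
\end{Lemma}

\begin{proof}
Let $F\in\cS$ and let $\Lambda=\Lambda_r$ with $r\uparrow\infty$. Then $P_t^\Lambda F\uparrow P_tF$ and $Q_t^\Lambda F\uparrow Q_tF$, which gives \ref{C1}. If $\eta_\Lambda\uparrow\eta$, then also $P_t^\Lambda F(\eta_\Lambda)\uparrow P_tF(\eta)$, because each $P_t^\Lambda F$ is continuous from below. Apply this with $\eta_\Lambda=\xi_s^\Lambda$ and with $\eta_\Lambda=\xi_s^\Lambda\oplus\tau\xi_s^\Lambda$, where $\xi^\Lambda$ is the $Q^\Lambda$-process. We obtain
$$
Q_s^\Lambda(DP^\Lambda_{T-s}F)\to Q_s(DP_{T-s}F)
$$
pointwise. By bounded convergence, \eqref{sprinkle} passes from Lemmas~\ref{L:finspin} and~\ref{L:findiff} to the limit.
\end{proof}

\begin{Lemma}\label{L:speed}
In both models, $Q$ satisfies \ref{C4}.
\end{Lemma}

\begin{proof}
Let $\xi$ start from a seed field, let $\Lambda=\Lambda_r$, and put $u_t(x):=\E[\xi_t(x)-\xi_t^\Lambda(x)]\ge0$. Let $R$ be the range of the interaction. There is a constant $c$, independent of $r$, such that $u_t(x)\le\E\xi_t(x)\le e^{ct}$ for all $x$ and
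$$
u_t(x)\le c\int_0^t\sum_{|z|\le R}u_s(x-z)\,ds,\qquad x\in\Lambda.
$$
For the spin system this holds because a discrepancy at $x$ can only be created by a birth mark at $x$ while there is a discrepancy in $x-N$. For the diffusion it follows by subtracting the two equations and using $h(u+y)-h(u)\le h'(0)y$.

Hence $w_t:=\sup_xe^{r-|x|}u_t(x)$ satisfies $w_t\le e^{ct}+C\int_0^tw_s\,ds$. So $u_t(0)\le e^{c_1t-r}$, with $c_1$ independent of $r$ and $t$. Take $r=(c_1+1)t$. By translation invariance, each $\xi_t(x)$ is within $e^{-t}$ in $L^1$ of a variable that depends only on the seed field and the noise in $x+\Lambda_r$. For two sites at distance more than $2r+r_0$, these variables are independent. Thus \ref{C4} holds with $v=2c_1+3$.
\end{proof}

\begin{Lemma}\label{L:spread}
Under Assumption~\ref{A}, every $\mu$ satisfying \eqref{noholes} is spreading. Under Assumption~\ref{B}, every translation invariant $\mu$ with $\mu(\{\ul0\})=0$ is spreading.
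\end{Lemma}

\begin{proof}
\textbf{The spin system.} Given $\gamma$, choose $r$ so that the supremum in \eqref{noholes} is at most $\gamma$. Each point of $\Lambda_r$ is a difference of two sums of elements of $N_1$. Hence some translate $A$ of $\Lambda_r$ consists of sums of elements of $N_1$, each with at most $n$ terms, say. Let $V$ be the set of all sums with at most $n$ terms, including $0$. Put
$$
S:=\{x\colon X_0(x-u)=1\text{ for some }u\in A\},
$$
so that $\P(x\in S)\ge1-\gamma$ for all $x$. Set $B(x):=1$ if both of the following hold, and $B(x):=0$ otherwise:
\begin{itemize}
\item no site of $x-V$ has a death mark in $[0,1]$;
\item each site of $x-V$ has, in each interval $((j-1)/n,j/n)$ with $1\le j\le n$, a birth mark with label less than $\min_{z\in N_1}b(\{z\})/b(N)$.
\end{itemize}
Then $B$ is a seed field independent of $X_0$, hence of $S$. Suppose that $B(x)=1$ and $X_0(x-u)=1$, where $u=z_1+\dots+z_k$ with $k\le n$ and $z_i\in N_1$. By induction on $j$, the site $x-(z_{j+1}+\dots+z_k)$ is occupied throughout $[j/n,1]$. Thus $X_1(x)=1$, and we have shown that $X_1\ge B\I_S$.

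\textbf{The diffusion.} By monotonicity we may replace $X_0$ by $X_0\wedge\ul1$. It suffices to find $t$ with $X_t(0)>0$ a.s. Indeed, we can then take $B:=\ul c$ and $S:=\{x\colon X_t(x)\ge c\}$ with a small $c\in(0,1]$.

First, $X_t\ne\ul0$ a.s.\ for each $t$. By Poincar\'e recurrence, there is a.s.\ some $c>0$ such that $X_0(x)\ge c$ for infinitely many $x$. We have $X_t(x)\ge X_t^{\{x\}}(x)$, and these single-site diffusions are conditionally independent given $X_0$. One that starts at or above $c$ is positive at time $t$ with a probability bounded below in terms of $c$ and $t$. The claim follows.

Next, $Z:=X(x)$ is a nonnegative continuous semimartingale with $d\langle Z\rangle_s=\sigma^2Z_s\,ds$. Its local time at zero is
$$
L_t^0=\lim_{\delta\downarrow0}\frac{\sigma^2}\delta\int_0^t\I\{0\le Z_s<\delta\}Z_s\,ds=0,
$$
by dominated convergence; see \cite[Corollary~VI.1.9]{RY}. Tanaka's formula for $Z=Z^+$ then gives $\int_0^t\I\{Z_s=0\}\,dZ_s=0$, that is,
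$$
\int_0^t\I\{X_s(x)=0\}\sum_za(z)X_s(x-z)\,ds=0.
$$
So for almost every $s$, almost surely, $X_s(x)=0$ implies $X_s(x-z)=0$ for all $x$ and all $z$ in the support of $a$. Since this support generates $\Z^d$ as a semigroup, the zero set of $X_s$ is either empty or all of $\Z^d$. The second alternative was excluded above.
\end{proof}

\end{document}
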